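\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\def\L{\mathcal{L}}
\def\H{\mathcal{H}}
\def\O{\mathcal{O}}
\def\m{\mathfrak{m}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\id{\operatorname{id}}
\def\pos{\operatorname{pos}}
\def\sgn{\operatorname{sgn}}
\def\RCF{\operatorname{RCF}}
\def\ODAG{\operatorname{ODAG}}
\def\Th{\operatorname{Th}}

\begin{document}

\title{Model complete ordered groups and fields with an automorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 03C10, 03C60; Secondary 03C64, 06F20, 12H10}

\begin{abstract}
Laskowski and Pal determined which $\omega$-indexed sums of multiplicative ordered difference groups have a model complete theory, and asked whether the theory of real closed fields with an automorphism has a model complete extension. We extend their characterization to sums indexed by an arbitrary linear order. We then answer their question: in the language of ordered rings with $\sigma$ alone, there are $2^{\aleph_0}$ complete, model complete theories of real closed fields with an eventually increasing automorphism, and at least one of them is decidable.
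\end{abstract}

\maketitle

\section{Introduction}
Algebraically closed fields with an automorphism have a model companion, the theory ACFA \cite{CH}, \cite{Mac}. An order changes the picture. Write $T_\sigma$ for a theory $T$ together with the axioms saying that $\sigma$ is an automorphism. By a theorem of Kikyo and Shelah \cite{KS}, $T_\sigma$ has no model companion when $T$ has the strict order property. Laskowski and Pal \cite{LP} proposed to look instead for the model complete extensions of $T_\sigma$. For ordered abelian groups their building blocks are the div-MODAGs of \cite{Pal}, on which $\sigma$ acts as a scalar. They proved that finite lexicographic sums of these are model complete, and that an $\omega$-sum is model complete exactly when its scalars have a single limiting type \cite[Theorems 4.13 and 4.28]{LP}. For real closed fields they obtained only a negative result, and they asked whether $\RCF_\sigma$ has any model complete extension \cite[Problem 5.4]{LP}. Since $\sigma=\id$ gives one trivially, the question concerns $\sigma\neq\id$.

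Later work on these structures has dealt with amalgamation and with the non-elementary classes of existentially closed models \cite{DM}, \cite{DGM}; see also the earlier study \cite{Po} of ordered difference fields. The Ax--Kochen--Ershov theorems of \cite{BMS}, \cite{Az}, \cite{Pal} and \cite{DO} use a language with a valuation, and require that linear difference equations be solvable in the residue field. We know of no earlier answer to the question on fields, and of no characterization for sums beyond $\omega$.

In Section 2 we remove the restriction on the index set. Theorem \ref{sums} says that a sum of div-MODAGs over any linear order is model complete if and only if every linear difference operator changes sign only finitely often along the summands.

Sections 3 and 4 concern fields. In Section 3 we prove an Ax--Kochen--Ershov theorem for real closed valued fields whose automorphism is the identity on the residue field, a case which the theorems of \cite{DO} exclude. In Section 4 we build such fields in which both the valuation ring and its complement are existentially definable from $\sigma$, so that the valuation can be dropped from the language. Theorem \ref{fields} turns every model complete ordered divisible difference group on which $\sigma-1$ is bijective into a model complete real closed difference field. This answers Problem 5.4 of \cite{LP}, and does so with continuum many theories. The appendix contains two standard lemmas used in the construction.

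We use the languages $\L_{OG,\sigma}=\{+,-,0,<,\sigma\}$ and $\L_{OR,\sigma}=\{+,-,\times,0,1,<,\sigma\}$. We use freely that $\RCF$ and the theory $\ODAG$ of nontrivial ordered divisible abelian groups are complete, model complete and decidable. Results of \cite{LP} are numbered as in the arXiv version.

\section{Sums of Ordered Abelian Groups with Automorphism}
A \emph{div-MODAG} is a nonzero ordered vector space over an ordered field $\Q(\rho)$, where $\rho>0$, with the automorphism $\sigma(x)=\rho x$ \cite[Remark 4.9]{LP}. Any two nonzero ordered vector spaces over the same ordered field are elementarily equivalent \cite[Chapter 1, \S7]{vdD}.

\begin{defn}
Let $I$ be a nonempty linear order, and for $i\in I$ let $H_i$ be a div-MODAG with scalar $\rho_i$. The \emph{$I$-sum} $G=\bigoplus_{i\in I}H_i$ has coordinatewise operations. For $g\ne0$, let $\iota(g)$ be the largest element of the support of $g$; we put $g>0$ if $g_{\iota(g)}>0$.

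For $L\in\Z[\sigma]$ let $s_L(i)=\sgn L(\rho_i)\in\{-1,0,1\}$. A function on $I$ is \emph{piecewise constant} if $I$ is a finite union of convex sets on each of which the function is constant.
\end{defn}

The goal of this section is the following characterization.

\begin{thm}\label{sums}
For any $I$-sum $G$ the following are equivalent.
\begin{enumerate}
\item $\Th(G)$ is model complete in $\L_{OG,\sigma}$.
\item For every $L\in\Z[\sigma]$, the function $s_L$ is piecewise constant.
\item For every real algebraic $r$, the function $i\mapsto\sgn(\rho_i-r)$ is piecewise constant.
\end{enumerate}
\end{thm}

In (3) the sign is computed in the real closure of $\Q(\rho_i)$. For finite $I$ the theorem is \cite[Theorem 4.13]{LP}, and for $I=\omega$ it is \cite[Theorem 4.28]{LP}. As a new example, $\bigoplus_{r\in\R^{>0}}\R$, with $\sigma$ multiplying the $r$-th summand by $r$, is model complete, although its index set is dense and no two summands are elementarily equivalent.

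\subsection{The obstruction}
We first note that the functions $s_L$ are visible in $G$. Let $\chi_{L,0}(x)$ be the formula $x>0\wedge L(x)=0$, and for $\epsilon=\pm1$ let $\chi_{L,\epsilon}(x)$ be
$$x>0\;\wedge\;\exists z\,(x=L(z))\;\wedge\;\epsilon L(x)>0.$$
If $\chi_{L,\epsilon}(a)$ holds then $s_L(\iota(a))=\epsilon$. If $s_L(i)=\epsilon$ then every positive element of $H_i$ satisfies $\chi_{L,\epsilon}$. Hence for $x>0$,
\begin{equation}\label{near}
s_L(\iota(x))=\epsilon\iff\exists y\,(\chi_{L,\epsilon}(y)\wedge x<2y<4x).
\end{equation}
The next proof adapts the splicing argument of \cite[Theorem 2.6]{LP}.

\begin{prop}\label{obstruction}
If some $s_L$ is not piecewise constant, then $\Th(G)$ is not model complete.
\end{prop}
\begin{proof}
Let $G'=\bigoplus_{i\in I}(H_i\oplus H_i)$. We have $H_i\oplus H_i\equiv H_i$. Winning strategies in the Ehrenfeucht--Fra\"iss\'e games for the summands answer $0$ by $0$ and preserve signs, so they can be played coordinatewise. Thus $G'\equiv G$, and we work in $G'$.

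By \eqref{near} there is a formula $\theta(x,y)$ saying that $0<x<y$ and that $s_L\circ\iota$ is constant on $[x,y]$. Suppose that $\theta$ is equivalent to a finite disjunction $\bigvee_j\exists\bar z\,\delta_j(x,y,\bar z)$, where each $\delta_j$ is a conjunction of conditions $t=0$ and $t>0$ on terms $t$.

For $i\in I$, take positive elements $x_i$ and $y_i$ in the lower and upper copy of $H_i$ respectively. Then $\theta(x_i,y_i)$ holds, so $\delta_j(x_i,y_i,\bar z_i)$ holds for some $j$ and $\bar z_i$. Write $\bar z_i=\bar z_i^-+\bar z_i^+$, where the two parts are supported below and above the cut between the two copies of $H_i$. Record $j$ and the signs of $t(x_i,0,\bar z_i^-)$ and $t(0,y_i,\bar z_i^+)$ for the terms $t$ of $\delta_j$.

There are finitely many possible records, and infinitely many maximal convex sets on which $s_L$ is constant. So there are $i<i'$ with the same record such that $s_L$ is not constant on $[i,i']$. For each term $t$ of $\delta_j$,
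$$t(x_i,y_{i'},\bar z_i^-+\bar z_{i'}^+)=t(x_i,0,\bar z_i^-)+t(0,y_{i'},\bar z_{i'}^+).$$
This has the sign of the second summand if that is nonzero, and otherwise the sign of the first. It therefore has the sign of $t(x_i,y_i,\bar z_i)$. Hence $\theta(x_i,y_{i'})$ holds, contrary to the choice of $i$ and $i'$.
\end{proof}

\subsection{Elimination of quantifiers}
For $a\in\prod_i\Q(\rho_i)$ define $a^*$ by $a_i^*=a_i^{-1}$ if $a_i\ne0$, and $a_i^*=0$ otherwise. Let $R$ be the least subring of $\prod_i\Q(\rho_i)$ that contains $\Q$ and $(\rho_i)_{i\in I}$ and is closed under $*$. Then $G$ is an $R$-module.

\begin{lem}\label{scalars}
For $a\in R$, the sign of $a_i$ is determined by finitely many of the values $s_L(i)$, and the graph of $x\mapsto ax$ is existentially $\L_{OG,\sigma}$-definable.
\end{lem}
\begin{proof}
By induction on $a$, there is a finite $\Lambda\subseteq\Z[\sigma]$ with the following property: on each set of indices where $(s_L)_{L\in\Lambda}$ is constant, $a_i=f(\rho_i)/h(\rho_i)$ for fixed $f,h\in\Z[\sigma]$ with $h(\rho_i)\neq0$. (To pass to $a^*$, add the numerators to $\Lambda$.) This gives the first claim. The second also follows by induction, since $y=a^*x$ is equivalent to $\exists z\,(y=az\wedge a^2y=ax)$.
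\end{proof}

For an initial segment $C$ of $I$, let $U_C$ be the convex subgroup of elements supported in $C$. Call a family $\mathcal C$ of initial segments \emph{adequate} if for every $L$ it contains a chain $\emptyset=C_0\subsetneq\dots\subsetneq C_m=I$ with $s_L$ constant on each $C_j\setminus C_{j-1}$.

\begin{prop}\label{qe}
If $\mathcal C$ is adequate, then $G$ eliminates quantifiers in the language of ordered $R$-modules with the predicates $U_C$, $C\in\mathcal C$.
\end{prop}
\begin{proof}
Let $\varphi(x,\bar y)$ be quantifier-free. Each atomic subformula says that some $ax+t(\bar y)$ is zero, is positive, or lies in some $U_C$. Let $e_1,\dots,e_r$ be the atoms of the Boolean algebra generated by the idempotents $aa^*$, for the coefficients $a$ that occur. On the support of $e_k$, each such $a$ is identically zero or nowhere zero. By Lemma \ref{scalars}, there is a chain $\emptyset=C_0\subsetneq\dots\subsetneq C_m=I$ in $\mathcal C$, including the segments that occur in $\varphi$, such that every $a$ and every $e_k$ has constant sign on each $C_j\setminus C_{j-1}$.

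The \emph{level} of $g\in G$ is the least $j$ with $g\in U_{C_j}$. Let $\pos(g)$ be the pair formed by the level and the sign of $g$. It takes finitely many values, each defined by a quantifier-free formula, and the truth of $\varphi$ depends only on the values $\pos(ax+t)$.

The nonzero elements among $e_1g,\dots,e_rg$ have distinct levels, so $\pos(g)$ is determined by the $\pos(e_kg)$. If $e_ka=0$ then $e_k(ax+t)=e_kt$. Otherwise $e_k(ax+t)=a(e_kx+e_ka^*t)$, whose position is determined by $\pos(e_kx+e_ka^*t)$. Now $e_1x,\dots,e_rx$ range independently over $e_1G,\dots,e_rG$. It therefore suffices to eliminate the quantifier from
$$\exists x\in e_kG\;\bigwedge_l\pos(x-t_l)=\pi_l,$$
where the terms $t_l(\bar y)$ take values in $e_kG$.

The sets $X_\pi=\{g\in e_kG:\pos(g)=\pi\}$ are convex in $e_kG$, and we may assume that those occurring are nonempty. Finitely many convex subsets of a linear order have a common point as soon as any two of them meet. The sets $t+X_\pi$ and $t'+X_{\pi'}$ meet if and only if $t'-t\in X_\pi-X_{\pi'}$. If the levels of $\pi$ and $\pi'$ differ, this difference set is $X_\pi$ or $-X_{\pi'}$, whichever has the higher level. If the levels agree and the signs are opposite, it is $X_\pi$. If $\pi=\pi'$ has level $j$, it is $U_{C_j}\cap e_kG$. In each case the condition on $t'-t$ is quantifier-free.
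\end{proof}

To remove the predicates we use a variant of the representative sequences of \cite[Definition 4.23]{LP}.

\begin{lem}\label{cuts}
Suppose that $J_1<\dots<J_m$ are all the maximal convex sets on which $s_L$ is constant, and let $C=J_1\cup\dots\cup J_r$ with $0<r<m$. Then $U_C$ and its complement are existentially $\L_{OG,\sigma}$-definable.
\end{lem}
\begin{proof}
Let $\epsilon_j$ be the value of $s_L$ on $J_j$. Consider the sequences $a_1<\dots<a_m$ with $\chi_{L,\epsilon_j}(a_j)$ for all $j$; this is an existential condition. The indices $\iota(a_j)$ are weakly increasing and $\epsilon_j\ne\epsilon_{j+1}$, so $\iota(a_j)\in J_j$ for all $j$. Conversely, any choice of positive $a_j\in H_{i_j}$ with $i_j\in J_j$ gives such a sequence. Hence $x\in U_C$ if and only if some such sequence has $|x|<a_r$, and $x\notin U_C$ if and only if some such sequence has $a_{r+1}<|x|$.
\end{proof}

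\begin{proof}[Proof of Theorem \ref{sums}]
The sign of $L(\rho_i)$ is determined by the position of $\rho_i$ relative to the real roots of $L$. The position of $\rho_i$ relative to $r$ is determined by the signs of the minimal polynomial of $r$ and of two rational linear polynomials isolating $r$. So (2) and (3) are equivalent. Proposition \ref{obstruction} shows that (1) implies (2).

Assume (2). The segments of Lemma \ref{cuts}, together with $\emptyset$ and $I$, form an adequate family. By Proposition \ref{qe}, every formula is equivalent to a quantifier-free formula in the larger language. By Lemmas \ref{scalars} and \ref{cuts}, this is equivalent to an existential $\L_{OG,\sigma}$-formula.
\end{proof}

\begin{rmk}\label{pairs}
An adequate family remains adequate when enlarged. So a model complete $I$-sum remains model complete when a predicate for any $U_C$ is added. Also, the proofs above apply without change to the Hahn product of the $H_i$, where all reverse well-ordered supports are allowed.
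\end{rmk}

\section{Ordered Valued Fields with Automorphism}
From now on, a \emph{valued difference field} is a real closed field $K$ with an automorphism $\sigma$ and a convex subring $\O$, such that $\sigma(\O)=\O$ and $\sigma$ induces the identity on the residue field $k=\O/\m$. The valuation is $v$, and $\sigma$ acts on the value group $\Gamma$. We write $x\sim y$ for $x/y\in1+\m$, and $B(d,\gamma)=\{x:v(x-d)\ge\gamma\}$.

Let $W(K)=K^{>0}/(1+\m)$, and let $[x]$ be the class of $x$. We regard $W(K)$ as an ordered group with the automorphism $\sigma$, a predicate for the convex subgroup $W_0=k^{>0}$, and a predicate for the graph of addition on $W_0$. We will show that $W(K)$ controls the theory of $K$ under a weak form of Hensel's lemma.

\subsection{Weak $\sigma$-henselianity}
Let $K\{X\}=K[X,\sigma X,\sigma^2X,\dots]$. For a multi-index $\alpha$ put $x^\alpha=\prod_j\sigma^j(x)^{\alpha_j}$ and $\alpha(\gamma)=\sum_j\alpha_j\sigma^j(\gamma)$. We define $x^L$ for $L\in\Z[\sigma]$ in the same way. Write the Taylor expansion as $P(X+Y)=\sum_\alpha P_\alpha(X)Y^\alpha$, so that $(P_\alpha)_\beta$ is a positive integer multiple of $P_{\alpha+\beta}$. Let $P_{(j)}$ be the coefficient of $\sigma^jY$ in this expansion.

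\begin{defn}
We call $P$ \emph{steady} on $B=B(d,\gamma)$ if $P=0$, or if
$$v(P_\alpha(d))+\alpha(\gamma)>v(P(d))\quad\text{for all }\alpha\ne0.$$
We call $P$ \emph{Hensel} on $B$ if $P$ is nonconstant and $P_\alpha$ is steady on $B$ for every $\alpha\ne0$. In that case we put
$$\lambda_P(\eta)=\min\{v(P_{(j)}(d))+\sigma^j(\eta):P_{(j)}\ne0\}.$$
\end{defn}

If $P\neq0$ is steady on $B$, Taylor expansion at $d$ shows that $P(x)\sim P(d)\neq0$ for all $x\in B$, and that the defining inequalities also hold at $x$. So both notions, and $\lambda_P$, are independent of the center and pass to smaller balls. The map $\lambda_P$ is an increasing bijection of $\Gamma$, being a minimum of finitely many such maps. If $P$ is Hensel on $B(d,\gamma)$, then
\begin{equation}\label{linear}
v(P_\alpha(x))+\alpha(\eta)>\lambda_P(\eta)\quad\text{for }x\in B(d,\gamma),\ \eta\ge\gamma,\ |\alpha|\ge2.
\end{equation}
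To see this, choose $j$ with $\alpha_j>0$ and use the steadiness of $P_{(j)}$.

\begin{defn}
$K$ is \emph{weakly $\sigma$-henselian} if, whenever $P$ is Hensel on $B(d,\gamma)$ and $v(P(d))>\lambda_P(\gamma)$, there is a zero $x$ of $P$ with $v(x-d)>\gamma$.
\end{defn}

This is a first-order scheme. It weakens the $\sigma$-henselianity of \cite{Az} and \cite{DO}, which provides a zero at the exact distance $\lambda_P^{-1}(v(P(d)))$ and thereby forces linear difference equations to be solvable in $k$. Our goal is the following theorem.

\begin{thm}\label{ake}
Let $K$ and $K'$ be weakly $\sigma$-henselian valued difference fields.
\begin{enumerate}
\item If $W(K)\equiv W(K')$, then $K\equiv K'$.
\item If $K\subseteq K'$ and $W(K)\preceq W(K')$, then $K\preceq K'$.
\end{enumerate}
\end{thm}

We begin with a consequence of the definition.

\begin{lem}\label{units}
If $K$ is weakly $\sigma$-henselian and $0\ne L\in\Z[\sigma]$, then $x\mapsto x^L$ maps $1+\m$ onto itself.
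\end{lem}
\begin{proof}
Let $1\ne u\in1+\m$. Write $L=L_+-L_-$, where $L_+$ and $L_-$ have nonnegative coefficients and disjoint supports. Put $P=(1+X)^{L_+}-u(1+X)^{L_-}$. Each nonzero $P_\alpha$ with $\alpha\ne0$ has coefficients in $\O$ and a unit as constant term. So $P$ is Hensel on $B(0,\gamma)$ for every $\gamma>0$. Choose $j$ such that $\sigma^j$ occurs in $L$, and $\gamma$ with $\sigma^j(\gamma)=\frac12v(1-u)$. Then $v(P(0))>\lambda_P(\gamma)$, so $P$ has a zero in $\m$.
\end{proof}

\subsection{Extending embeddings}
Fix weakly $\sigma$-henselian $F$ and $K'$, with $K'$ being $|F|^+$-saturated, and an embedding $g:W(F)\to W(K')$. Call an ordered field embedding $f$ of a subfield $E\subseteq F$ into $K'$ \emph{good} if $[f(x)]=g[x]$ for all positive $x\in E$. A good embedding respects the valuation.

\begin{lem}\label{closure}
Let $f:E\to K'$ be good, and let $\tilde f$ be its extension to the real closure $\tilde E$ of $E$ in $F$. Then $\tilde f$ is good. If $\sigma(E)\subseteq\tilde E$ and $\tilde f\sigma=\sigma\tilde f$ on $E$, then $\sigma(\tilde E)\subseteq\tilde E$ and $\tilde f\sigma=\sigma\tilde f$ on $\tilde E$.
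\end{lem}
\begin{proof}
The valuation ring of $\tilde E$ is the convex hull of that of $E$, and likewise for the images. So $\tilde f$ respects the valuation. The residue field of $\tilde E$ is the real closure of that of $E$, so $\tilde f$ and $g$ induce the same map on it. Every positive $x\in\tilde E$ has a power $x^n=cu$ with $c\in E^{>0}$ and $u$ a unit. Hence $[\tilde f(x)]^n=g[x]^n$, and $[\tilde f(x)]=g[x]$. For the last claim, $\sigma(\tilde E)$ is algebraic over $\sigma(E)$, and the ordered field embeddings $\tilde f\sigma$ and $\sigma\tilde f$ of $\tilde E$ agree on $E$.
\end{proof}

The next proof follows the usual pattern of residue, value and immediate extensions, as in \cite{Sc} and \cite{DO}. The weaker Hensel property is compensated for in Step 3, by changing a constant term.

\begin{prop}\label{embed}
Let $E\subseteq F$ be real closed with $\sigma(E)\subseteq E$. Every good $f:E\to K'$ commuting with $\sigma$ extends to a good embedding of $F$ commuting with $\sigma$.
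\end{prop}
\begin{proof}
By Zorn's lemma we may assume that $(E,f)$ is maximal. We show that $E=F$.

\emph{Step 1: $E$ and $F$ have the same residue field.} Suppose that $r>0$ is a residue of $F$ but not of $E$. By Lemma \ref{units} with $L=\sigma-1$, there are $a\in F$ and $a'\in K'$, both fixed by $\sigma$, with $[a]=r$ and $[a']=g(r)$. Every nonzero polynomial over $E$ is $cq$, where $c\in E$ and $q$ has nonzero reduction $\bar q$. Since $r$ is transcendental over the residue field of $E$, the residues of $q(a)$ and $q^f(a')$ are nonzero, and they correspond under $g$. So $a\mapsto a'$ defines a good extension of $f$ to $E(a)$ commuting with $\sigma$. By Lemma \ref{closure}, this contradicts maximality.

\emph{Step 2: $W(E)=W(F)$.} By Step 1, $W(E)$ is a divisible subgroup containing $W_0$. Suppose $r\in W(F)\setminus W(E)$. If $r^L\notin W(E)$ for all $L\ne0$, put $n=\infty$ and take any $a,a'$ with $[a]=r$ and $[a']=g(r)$. Otherwise, take $L\neq0$ of least degree $n\geq1$ with $r^L=[c]$ for some $c\in E^{>0}$. By Lemma \ref{units} we can then choose $a$ and $a'$ so that also $a^L=c$ and $a'^L=f(c)$.

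The values of the $\sigma^j(a)$, $j<n$, are $\Q$-linearly independent modulo $v(E^\times)$. So every nonzero polynomial in these elements over $E$ has a unique term of least value. Since $g$ preserves the order and $W_0$, the corresponding term has least value on the side of $K'$. Thus $\sigma^j(a)\mapsto\sigma^j(a')$ defines a good extension of $f$ to $E(\sigma^j(a):j<n)$. If $n<\infty$, the equation $a^L=c$ exhibits $\sigma^n(a)$ as the positive root of an element of this field, so the extension to the real closure sends $\sigma^n(a)$ to $\sigma^n(a')$. Lemma \ref{closure} again contradicts maximality.

\emph{Step 3: $E=F$.} Suppose $a\in F\setminus E$. For $d\in E$ put $\gamma_d=v(a-d)$ and $B_d=B(d,\gamma_d)$, and let $B_d'=B(f(d),f(\gamma_d))\subseteq K'$. Both families of balls are chains. By Step 2, every nonzero element of $F$ is $\sim$ to an element of $E$, so there is no largest $\gamma_d$. If $0\ne Q\in E\{X\}$ is steady on $B_d$, then $Q^f$ is steady on $B_d'$, and so
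\begin{equation}\label{same}
Q(a)\sim Q(d)\quad\text{and}\quad Q^f(a')\sim f(Q(d))\quad\text{for all }a'\in B'_d.
\end{equation}
Suppose that every $Q\in E\{X\}$ is steady on some $B_d$. By saturation there is $a'\in\bigcap_dB_d'$. By \eqref{same}, $\sigma^j(a)\mapsto\sigma^j(a')$ defines a good extension of $f$ to $E(a,\sigma(a),\dots)$ commuting with $\sigma$, contrary to maximality.

So some $P\in E\{X\}$ is steady on no $B_d$. Choose it so that the triple consisting of its order $n$, its degree in $\sigma^nX$ and its total degree is lexicographically least. Then $P$ is nonconstant, and by minimality it is Hensel on some $B_{d_0}$. Put $\lambda=\lambda_P$. For $B_d\subseteq B_{d_0}$, the failure of steadiness at the center $a$, together with \eqref{linear}, gives $v(P(a))\ge\lambda(\gamma_d)$. As there is no largest $\gamma_d$, we get $v(P(a))>\lambda(\gamma_d)$ for all $d$.

We claim that we may assume $P(a)=0$. If $P(a)\ne0$, take $c\in E$ with $c\sim P(a)$, and put $\gamma^*=\lambda^{-1}(v(c))$. Then $\gamma^*>\gamma_d$ for all $d$. The polynomial $P-c$ is Hensel on $B(a,\gamma^*)$ with the same $\lambda$, and $v(P(a)-c)>\lambda(\gamma^*)$. So it has a zero $b\in F$ with $v(b-a)>\gamma^*$. Then $v(b-d)=\gamma_d$ for all $d\in E$, and in particular $b\notin E$. Replace $a$ by $b$ and $P$ by $P-c$. This changes neither the balls $B_d$, nor $\lambda$, nor the triple attached to $P$.

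Let $B_d\subseteq B_{d_0}$, and choose $d'$ with $\gamma_{d'}>\gamma_d$. Taylor expansion at $a$ and \eqref{linear} give $v(P(d'))\ge\lambda(\gamma_{d'})>\lambda(\gamma_d)$. Since $P^f$ is Hensel on $B'_d=B(f(d'),f(\gamma_d))$, it has a zero in $B'_d$. By saturation, $P^f$ has a zero $a'\in\bigcap_dB'_d$.

Every nonzero $Q\in E[X,\dots,\sigma^nX]$ whose degree in $\sigma^nX$ is less than that of $P$ is steady on some $B_d$, and so satisfies \eqref{same}. Hence $a,\dots,\sigma^{n-1}(a)$ generate a purely transcendental extension $E_0$ of $E$, and $P$ gives the minimal polynomial of $\sigma^n(a)$ over $E_0$. The same holds for $a'$ and $P^f$ over $f(E)$. So $\sigma^j(a)\mapsto\sigma^j(a')$, $j\le n$, defines a field embedding of $E_0(\sigma^n(a))$. Every nonzero element of this field is a quotient of two such values $Q(a)$, so the embedding is order preserving and good by \eqref{same}. It commutes with $\sigma$ on $E_0$, and Lemma \ref{closure} contradicts maximality.
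\end{proof}

\begin{proof}[Proof of Theorem \ref{ake}]
Let $K_*$ and $K'_*$ be $\aleph_1$-saturated elementary extensions of $K$ and $K'$. Consider the isomorphisms $f:E\to E'$, preserving $\O$ and $\sigma$, between countable real closed subfields closed under $\sigma$, such that the induced map $W(E)\to W(E')$ is a partial elementary map from $W(K_*)$ to $W(K'_*)$.

Given such an $f$ and $a\in K_*$, take a countable $F\preceq K_*$ containing $E$ and $a$. By saturation, the induced map extends to an elementary $g:W(F)\to W(K'_*)$. Proposition \ref{embed} then extends $f$ to $F$. By symmetry these maps form a back-and-forth system, so they are elementary. In case (1) the system contains the identity on the real algebraic numbers, whose positive elements are $0$-definable in $W_0$. In case (2) it contains the identity on every countable elementary substructure of $K$.
\end{proof}

\section{Model Complete Theories of Ordered Fields with Automorphism}
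We now attach a real closed difference field to each structure of the following kind.

\begin{defn}
A \emph{pair} $\H=(H,H_0)$ is an ordered divisible abelian group $H$ with an automorphism $\sigma$ such that $\sigma-1$ is bijective, together with a predicate for a nonzero convex subgroup $H_0$ with $\sigma(H_0)=H_0$. We allow $H_0=H$.
\end{defn}

\begin{thm}\label{fields}
For every pair $\H$ there is an $\L_{OR,\sigma}$-structure $K(\H)\models\RCF_\sigma$, with $\sigma\ne\id$, such that:
\begin{enumerate}
\item $K(\H)\equiv K(\H')$ if and only if $\H\equiv\H'$;
\item $\Th(K(\H))$ is model complete in $\L_{OR,\sigma}$ if and only if $\Th(\H)$ is model complete;
\item $\Th(K(\H))$ is decidable if and only if $\Th(\H)$ is decidable.
\end{enumerate}
\end{thm}

For example, $H=H_0=\Q$ with $\sigma(x)=2x$ gives a decidable, model complete field. The construction has two stages. The first gives a field in which $\sigma(x)\sim x$ for all $x\neq0$, and in which $1+\m$ is the set of quotients $\sigma(y)/y$. The second adjoins large elements $y$ whose quotients $\sigma(y)/y$ represent all the remaining classes of that field. These serve as existential witnesses for lying outside $1+\m$.

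\subsection{An automorphism close to the identity}
Automorphisms of the form $\exp(t\partial)$, and their analysis through the operator $(\sigma-1)/t$, belong to Scanlon's theory of valued $D$-fields \cite{Sc}. We use a union of such fields in which the exponent of $t$ tends to $0$.

Let $k_0=\R$. Given $k_{n-1}$ with derivations $\partial_1,\dots,\partial_{n-1}$, use Lemma \ref{surj} to choose a real closed $k_n\supseteq k_{n-1}$ with a derivation $\partial_n$ that vanishes on $k_{n-1}$, such that every nonzero operator in $k_n[\partial_n]$ is surjective. Extend $\partial_1,\dots,\partial_{n-1}$ to derivations of $k_n$ in any way.

For $n\ge1$ let $C_n$ be the real closed Hahn field $k_n((t^\Q))$, with $t$ a positive infinitesimal and with the $\partial_j$ acting on coefficients. The derivation $\sum_{j\le n}t^{1/j}\partial_j$ raises values by at least $1/n$. Hence
$$\sigma=\exp\Big(\sum_{j\le n}t^{1/j}\partial_j\Big)$$
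converges and is an automorphism of $C_n$. It fixes every $t^q$ and satisfies $\sigma(x)\sim x$ for $x\neq0$. The operator $D_n=t^{-1/n}(\sigma-1)$ preserves the valuation ring of $C_n$ and induces $\partial_n$ on $k_n$. Since $\partial_{n+1}$ vanishes on $k_n$, these automorphisms are compatible. So $C=\bigcup_nC_n$ is a valued difference field with residue field $k=\bigcup_nk_n$. We write $\O_C$ and $\m_C$ for its valuation ring and maximal ideal.

\begin{lem}\label{base}
Let $P\in\O_C\{X\}$. Suppose that some linear coefficient of $P$ is a unit, and that its constant and nonlinear coefficients lie in $\m_C$. Then $P$ has a zero in $\m_C$. Moreover, every nonzero operator $\sum_jc_j\sigma^j$ with $c_j\in C$ is surjective on $C$.
\end{lem}
\begin{proof}
Let $r$ be the order of $P$. Take $n$ so large that $P\in C_n\{X\}$ and that the constant and nonlinear coefficients have value greater than $r/n$. Write the linear part of $P$ as
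$$\sum_{j\le r}b_j(\sigma-1)^j=\sum_{j\le r}b_jt^{j/n}D_n^j.$$
Then $\min_jv(b_j)=0$, so $\mu=\min_jv(b_jt^{j/n})$ is at most $r/n$. The polynomial $p=t^{-\mu}P$ still has its constant and nonlinear coefficients in the maximal ideal. Its linear part $\ell$ preserves the valuation ring of $C_n$, commutes with multiplication by every $t^q$, and induces a nonzero operator $\bar\ell\in k_n[\partial_n]$.

For $x$ and $y\neq0$ in the maximal ideal of $C_n$ we have $v(\ell(y))\geq v(y)$ and
$$v\big(p(x+y)-p(x)-\ell(y)\big)>v(y).$$
If $p(x)$ has leading term $ct^q$, choose $z\in k_n$ with $\bar\ell(z)=-c$. Then $v(p(x+zt^q))>q$. So Lemma \ref{newton} applies in $C_n$, with $\lambda=\id$, and gives a zero.

For the last claim, normalize the operator so that $\min_jv(c_j)=0$. By the first claim its image contains $\m_C$. The image is closed under multiplication by every $t^q$, so it is $C$.
\end{proof}

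\subsection{The field $K(\H)$}
Let $A=\{ct^q:c\in k^{>0},\ q\in\Q\}$. This is a divisible subgroup of $C^{>0}$ which maps isomorphically onto $W(C)$. Let $\mathfrak M$ be the group of symbols $\langle b,h\rangle$, for $b\in A$ and $h\in H$, with $\langle b,h\rangle\langle b',h'\rangle=\langle bb',h+h'\rangle$. Order it by declaring $\langle b,h\rangle>1$ when
$$h>H_0,\qquad\text{or}\qquad h\in H_0\text{ and }b>1,\qquad\text{or}\qquad b=1\text{ and }h>0.$$
Thus a copy of $A$ is inserted into $H$ just above $H_0$.

Let $K=K(\H)$ be the real closed Hahn field $C((\mathfrak M))$, in which the monomials greater than $1$ are infinitely large. Define
$$\sigma\Big(\sum c_{b,h}\langle b,h\rangle\Big)=\sum\sigma(c_{b,h})\,b\,\langle b,\sigma(h)\rangle.$$
This is an automorphism, because $\langle b,h\rangle\mapsto b$ is a homomorphism into $C^{>0}$ and $\langle b,h\rangle\mapsto\langle b,\sigma(h)\rangle$ is an automorphism of the ordered group $\mathfrak M$. (A similar twist is used for derivations in \cite{Ha}.) An embedding of pairs induces an embedding of the fields.

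Let $w$ be the Hahn valuation of $K$, with residue field $C$ and maximal ideal $\m_w$. We make $K$ a valued difference field using the finer valuation $v$ with ring $\O=\O_C+\m_w$. Writing $(a,b,h)$ for the class of $a\langle b,h\rangle$, we have
\begin{equation}\label{W}
W(K)=A\times A\times H,\qquad\sigma(a,b,h)=(ab,b,\sigma(h)).
\end{equation}
The order is decided first by $\langle b,h\rangle$ and then by $a$. The operator $N(r)=\sigma(r)/r$ is given by $N(a,b,h)=(b,1,\sigma(h)-h)$. Its kernel is the first factor $A$, which is convex.

\begin{prop}\label{hensel}
$(K,v)$ is weakly $\sigma$-henselian.
\end{prop}
\begin{proof}
Let $P$ be Hensel on $B(d,\gamma)$ with $v(P(d))>\lambda_P(\gamma)$. Replace $P$ by $P(d+cX)/c'$, where $v(c)=\gamma$ and $v(c')=\lambda_P(\gamma)$. Now $P$ is Hensel on $\O$, we have $\lambda_P(0)=0$ and $P(0)\in\m$, and we need a zero in $\m$. By \eqref{linear}, the reduction of $P$ modulo $\m_w$ satisfies the hypothesis of Lemma \ref{base}. So there is $x_0\in\m_C$ with $P(x_0)\in\m_w$.

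We apply Lemma \ref{newton} to $(K,w)$, the map $y\mapsto P(x_0+y)$ of $\m_w$ into itself, and
$$\lambda(\eta)=\min\{w(P_{(j)}(0))+\sigma^j(\eta):P_{(j)}\neq0\}.$$
Note that $\lambda(0)=0$. Let $x\in x_0+\m_w$ and $0\ne y\in\m_w$. Steadiness on $\O$ gives $w(P_{(j)}(x))=w(P_{(j)}(0))$, and $w(P_\alpha(x))\ge w(P_{(j)}(0))$ whenever $\alpha_j>0$. Since $w(y)>0$, it follows that
$$w\Big(P(x+y)-P(x)-\sum_jP_{(j)}(x)\sigma^j(y)\Big)>\lambda(w(y)).$$
This gives condition (a) of Lemma \ref{newton}. For (b), suppose $P(x)\ne0$, and choose $s\in\m_w$ with $\lambda(w(s))=w(P(x))$. The elements $P_{(j)}(x)\sigma^j(s)/P(x)$ have $w$-residues $c_j\in C$, not all zero. By Lemma \ref{base} there is $z\in C$ with $\sum_jc_j\sigma^j(z)=-1$. Then $y=zs$ satisfies $w(y)=w(s)$ and $w(P(x+y))>w(P(x))$. So $P$ has a zero in $x_0+\m_w\subseteq\m$.
\end{proof}

The next lemma is the reason for the shape of \eqref{W}.

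\begin{lem}\label{definable}
Let $u\in K$ with $1<u<2$. Then $u\in1+\m$ if and only if
$$\exists y\,\big(1<2y<4\;\wedge\;\sigma(y)=uy\big),$$
and $u\notin1+\m$ if and only if
$$\exists x,y,z\,\big(x>0\wedge\sigma(x)=zx\wedge1<z<y\wedge\sigma(y)=uy\wedge(\sigma(z)>2z\vee2\sigma(z)<z)\big).$$
Hence $\O$ and its complement are defined by existential $\L_{OR,\sigma}$-formulas, without parameters and independent of $\H$.
\end{lem}
\begin{proof}
If $u\in1+\m$, Lemma \ref{units} gives $y\in1+\m$ with $\sigma(y)=uy$. Conversely, if $1<2y<4$ then $y$ is a unit, so $\sigma(y)\sim y$.

Suppose that $x,y,z$ witness the second formula. As $[z]=N[x]$, we have $[z]=(a,1,h)$ for some $a$ and $h$. As $\sigma(z)\not\sim z$, we have $h\ne0$, and $h>0$ because $z>1$. So $[y]\geq[z]>\ker N$. Therefore $[u]=N[y]\ne1$, that is, $u\notin1+\m$.

Conversely, suppose $u\notin1+\m$. Then $[u]=(b,1,0)$ with $b>1$. The element $y_0=\langle b,0\rangle$ satisfies $\sigma(y_0)/y_0\sim u$, so by Lemma \ref{units} there is $y\sim y_0$ with $\sigma(y)=uy$. Choose $0<h\in H_0$, and put $x=\langle1,(\sigma-1)^{-1}(h)\rangle$ and $z=\sigma(x)/x=\langle1,h\rangle$. Then $1<z<y$. Since $\sigma(h)\ne h$, the quotient $\sigma(z)/z$ is infinite or infinitesimal.

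Finally, an element $e$ with $|e|>1$ lies in $\O$ if and only if $1+|e|^{-1}\notin1+\m$.
\end{proof}

\subsection{Model completeness}
It remains to analyze $W(K)$. Given a real closed field $k$, a model $\Delta$ of $\ODAG$ and a pair $\H$, put $A=k^{>0}\times\Delta$, ordered lexicographically with $\Delta$ dominant. Let $\mathcal W(k,\Delta,\H)$ be the structure defined by \eqref{W}, with the order given there and with $W_0=k^{>0}$ in the first factor. It is interpreted by fixed formulas in the disjoint union of $k$, $\Delta$ and $\H$, and $W(K(\H))\cong\mathcal W(k,\Q,\H)$.

\begin{lem}\label{Wmc}
The pair $\H$ is interpreted in $W(K(\H))$ by formulas independent of $\H$. If $\Th(\H)$ is model complete, then so is $\Th(W(K(\H)))$.
\end{lem}
\begin{proof}
Write $W=W(K(\H))$ additively, as a $\Q$-vector space, so that $N=\sigma-1$. By \eqref{W}, we have $A=\ker N$ and $H=N^2(W)$. Put $V=\ker N^2$. The following statements hold in $W$, and they are first-order.
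\begin{itemize}
\item $W=V\oplus H$, and $N$ maps $V$ onto $A$.
\item $H_0=\{h\in H:|h|<y\}$ for every $y\in V$ with $Ny>0$.
\item For $y\in V$ and $h\in H$, the element $y+h$ has the sign of $h$ if $h\notin H_0$. If $h\in H_0$, it has the sign of the first nonzero element among $Ny$, $h$, $y$.
\end{itemize}
This gives the interpretation of $\H$.

Now let $W_1\subseteq W_2$ be models of $\Th(W)$. Each $W_i$ has its own $A_i$ and $V_i$, a real closed field $k_i$, a group $\Delta_i=A_i/k_i^{>0}\models\ODAG$, and a pair $\H_i\equiv\H$. The inclusion induces embeddings $k_1\to k_2$, $\Delta_1\to\Delta_2$ and $\H_1\to\H_2$. For the predicate $H_0$, use the second statement with $y\in V_1$.

Choose linear sections of $A_1\to\Delta_1$ and of $N:V_1\to A_1$. By extending bases, extend them to linear sections of $A_2\to\Delta_2$ and of $N:V_2\to A_2$. By the statements above, these sections identify $W_1\subseteq W_2$ with the embedding
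$$\mathcal W(k_1,\Delta_1,\H_1)\to\mathcal W(k_2,\Delta_2,\H_2)$$
induced by the three embeddings. If $\Th(\H)$ is model complete, all three are elementary, and hence so is this one.
\end{proof}

We can now prove the main theorem of this section.

\begin{proof}[Proof of Theorem \ref{fields}]
(1) By Lemmas \ref{definable} and \ref{Wmc}, $\H$ is interpreted in the $\L_{OR,\sigma}$-structure $K(\H)$ by fixed formulas. Conversely, $\H\equiv\H'$ implies $W(K(\H))\equiv W(K(\H'))$, and then $K(\H)\equiv K(\H')$ by Proposition \ref{hensel} and Theorem \ref{ake}(1).

(2) Suppose that $\Th(\H)$ is model complete, and let $M\subseteq M'$ be models of $\Th(K(\H))$. The formulas of Lemma \ref{definable} make both into weakly $\sigma$-henselian valued difference fields. Since $\O$ and its complement are existentially defined, $\O_{M'}\cap M=\O_M$. So $W(M)$ is a substructure of $W(M')$, and an elementary one by Lemma \ref{Wmc}. Theorem \ref{ake}(2) gives $M\preceq M'$.

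Suppose that $\Th(K(\H))$ is model complete, and let $\H_1\subseteq\H_2$ be models of $\Th(\H)$. By (1), $K(\H_1)\subseteq K(\H_2)$ are models of $\Th(K(\H))$, so this inclusion is elementary. The interpretation of the pairs is compatible with the inclusion, so $\H_1\preceq\H_2$.

(3) One direction follows from the interpretation. If $\Th(\H)$ is decidable, then so is the theory of $\mathcal W(k,\Q,\H)$. Take the axioms of $\RCF_\sigma$, and add axioms saying that the formula for $\O$ defines a weakly $\sigma$-henselian valued difference field whose $W$ satisfies that theory. This recursive set of axioms holds in $K(\H)$, and it is complete by Theorem \ref{ake}(1).
\end{proof}

Following \cite[Section 5]{LP}, let $\RCF^+_\sigma$ be $\RCF_\sigma$ with the axiom that $\sigma(x)>x$ for all sufficiently large $x$. This theory has no model companion \cite[Theorem 5.3]{LP}. Nevertheless we have the following.

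\begin{cor}
$\RCF_\sigma^+$ has exactly $2^{\aleph_0}$ complete, model complete extensions in $\L_{OR,\sigma}$, and at least one of them is decidable.
\end{cor}
\begin{proof}
For real $\rho>1$, let $\H_\rho$ be the sum $\Q(\rho)\oplus\Q(\rho)$, with $\sigma(x)=\rho x$ and with $H_0$ the lower summand. These pairs are model complete by Remark \ref{pairs}, and no two are elementarily equivalent. The pair $\H_2$ is decidable, being interpretable in $(\Q,+,<)$.

The positive $x\in K(\H_\rho)$ with $[x]=(a,b,h)$ and $h>H_0$ form a nonempty final segment. For such $x$ we have $N[x]=(b,1,(\rho-1)h)>1$, so $\sigma(x)>x$. Now apply Theorem \ref{fields}. The upper bound holds because the language is countable.
\end{proof}

Every sum of Section 2 also gives rise to a field, with the same criterion for model completeness.

\begin{cor}
Let $G$ be an $I$-sum, and let $G^+$ be $G$ with the automorphism $1+\sigma$. Then $K(G^+,G^+)$ is model complete if and only if every $s_L$ is piecewise constant.
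\end{cor}
\begin{proof}
Both $1+\sigma$ and $\sigma$ are order-preserving bijections of $G$, so $(G^+,G^+)$ is a pair. The structures $G$ and $G^+$ have the same term functions. Apply Theorems \ref{sums} and \ref{fields}.
\end{proof}

Theorem \ref{sums} does not list all the model complete extensions of $\ODAG_\sigma$. For instance, choosing a section of $\sigma-1$ as in Lemma \ref{Wmc} shows that $\Q\oplus\Q$ with $\sigma(a,b)=(a+b,b)$ is model complete. It is not elementarily equivalent to a sum of div-MODAGs, since $\ker(\sigma-1)\ne\ker(\sigma-1)^2$. We have not settled the following.

\begin{prob}
Describe the complete, model complete extensions of $\ODAG_\sigma$ that are not theories of $I$-sums.
\end{prob}

\section{Appendix}
We prove the two standard facts used in Section 4. The first is a form of Newton's method in spherically complete fields; see \cite{Ku} for general results of this kind.

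\begin{lem}\label{newton}
Let $(F,w)$ be a Hahn field with maximal ideal $\mathfrak n$, and let $\lambda$ be an increasing bijection of the set of positive values. Suppose that $p:\mathfrak n\to\mathfrak n$ satisfies:
\begin{itemize}
\item[(a)] $w(p(x+y)-p(x))\ge\lambda(w(y))$ for all $x,y\in\mathfrak n$ with $y\neq0$;
\item[(b)] if $p(x)\ne0$, there is $y\in\mathfrak n$ with $\lambda(w(y))=w(p(x))$ and $w(p(x+y))>w(p(x))$.
\end{itemize}
Then $p$ has a zero.
\end{lem}
\begin{proof}
Suppose not, and for $x\in\mathfrak n$ let $B_x=\{x':w(x'-x)\ge\lambda^{-1}(w(p(x)))\}$. If $x'\in B_x$, then $w(p(x'))\ge w(p(x))$ by (a), so $B_{x'}\subseteq B_x$. Every chain of balls in a Hahn field has a common point. So by Zorn's lemma some $B_x$ is minimal, and this contradicts (b).
\end{proof}

\begin{lem}\label{surj}
Every real closed field $k$ has a real closed extension $k'$ with a derivation $\partial$, vanishing on $k$, such that every nonzero operator in $k'[\partial]$ is surjective.
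\end{lem}
\begin{proof}
Start with the zero derivation. To solve $\sum_{j\le r}c_j\partial^jy=c$, where $r\ge1$ and $c_r\ne0$, adjoin indeterminates $y_0,\dots,y_{r-1}$ and extend the order in any way. Put $\partial y_j=y_{j+1}$ for $j<r-1$, and define $\partial y_{r-1}$ by the equation. The derivation extends to the real closure. Iterate transfinitely until every such equation has a solution.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Az} S. Azgin, \emph{Valued fields with contractive automorphism and Kaplansky fields}, J. Algebra \textbf{324} (2010).
\bibitem{BMS} L. B\'elair, A. Macintyre and T. Scanlon, \emph{Model theory of the Frobenius on the Witt vectors}, Amer. J. Math. \textbf{129} (2007).
\bibitem{CH} Z. Chatzidakis and E. Hrushovski, \emph{Model theory of difference fields}, Trans. Amer. Math. Soc. \textbf{351} (1999).
\bibitem{DGM} J. Dobrowolski, F. Gallinaro and R. Mennuni, \emph{Automorphisms of valued fields: amalgamation and existential closedness}, arXiv:2510.06021.
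\bibitem{DM} J. Dobrowolski and R. Mennuni, \emph{The Amalgamation Property for automorphisms of ordered abelian groups}, arXiv:2209.03944.
\bibitem{vdD} L. van den Dries, \emph{Tame topology and o-minimal structures}, Cambridge University Press, 1998.
\bibitem{DO} S. Durhan and G. Onay, \emph{Quantifier elimination for valued fields equipped with an automorphism}, Selecta Math. \textbf{21} (2015); arXiv:1309.5751.
\bibitem{Ha} T. Hakobyan, \emph{An Ax--Kochen--Ershov theorem for monotone differential-henselian fields}, arXiv:1608.00046.
\bibitem{KS} H. Kikyo and S. Shelah, \emph{The strict order property and generic automorphisms}, J. Symbolic Logic \textbf{67} (2002).
\bibitem{Ku} F.-V. Kuhlmann, \emph{Maps on ultrametric spaces, Hensel's lemma, and differential equations over valued fields}, Comm. Algebra \textbf{39} (2011).
\bibitem{LP} M. C. Laskowski and K. Pal, \emph{Model companion of ordered theories with an automorphism}, Trans. Amer. Math. Soc. \textbf{367} (2015); arXiv:1305.7501.
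\bibitem{Mac} A. Macintyre, \emph{Generic automorphisms of fields}, Ann. Pure Appl. Logic \textbf{88} (1997).
\bibitem{Pal} K. Pal, \emph{Multiplicative valued difference fields}, J. Symbolic Logic \textbf{77} (2012).
\bibitem{Po} F. Point, \emph{Existentially closed ordered difference fields and rings}, Math. Log. Q. \textbf{56} (2010).
\bibitem{Sc} T. Scanlon, \emph{A model complete theory of valued $D$-fields}, J. Symbolic Logic \textbf{65} (2000).
\end{thebibliography}

\end{document}
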